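\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CI}{\mathcal I}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\ot}{\otimes}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\tP}{\widetilde\Phi}

\begin{document}

\title[A short proof of the SFT for $\OSp(m|2n)$]{A short proof of the second fundamental theorem of invariant theory for the orthosymplectic supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

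\begin{abstract}
Let $V$ be a complex orthosymplectic superspace of superdimension $(m|2n)$, and let $F_r^r$ be the natural map from the Brauer algebra $B_r(m-2n)$ onto $\End_{\OSp(V)}(V^{\ot r})$. Y.~Zhang proved that $F_r^r$ is injective exactly when $r<(m+1)(n+1)$, and found explicit generators for its kernel in all other degrees. We give a short proof of this theorem, in which the kernel is determined from textbook facts about symmetric groups. The main tool is an identity for cutting a Young diagram along a straight line. We also show that one specified member of Zhang's generating set already generates the kernel, for all $m$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex superspace of superdimension $(m|2n)$ with a nondegenerate even supersymmetric form, and let $\OSp(V)$ be its isometry supergroup. The first fundamental theorem (FFT) of invariant theory, in the form due to Lehrer and R.~B.~Zhang \cite{LZ3}, says that the algebra homomorphism
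\[
F_r^r: B_r(m-2n)\longrightarrow \End_{\OSp(V)}(V^{\ot r})
\]
is onto. The second fundamental theorem (SFT) describes its kernel. Put $r_c=(m+1)(n+1)$. Y.~Zhang \cite[Theorem 5.12]{Z} proved that $\Ker F_r^r=0$ for $r<r_c$, and that for $r\ge r_c$ this $2$-sided ideal is generated by an explicit family of elements $\tP^\bi_\bj$ of degree $r_c$. The orthogonal and symplectic groups had been treated in \cite{LZ1,LZ2}.

The proof in \cite{Z} starts from a linear description of the kernel, obtained in \cite{LZ4} by algebraic supergeometry. It then uses Raicu's theorem \cite{R} on products of Young symmetrisers and an induction with Garnir relations. Coulembier \cite{C} later recovered the bound $r_c$ and showed that a single element of degree $r_c$ generates the kernel. His proof goes through the classification of tensor ideals in Deligne's category, which takes decomposition multiplicities of Brauer algebras as input.

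The purpose of this paper is to prove Zhang's theorem, with the same generators, without any of these tools; see Theorem \ref{thm:main}. We quote three standard facts on symmetric groups, listed in Section \ref{sec:facts}. The FFT serves only to replace the word ``injective'' by ``isomorphism''. The proof has three steps.
\begin{enumerate}
\item Each simple $\Sym_{2r}$-submodule of the space of Brauer diagrams has two natural generators. One is compatible with horizontal cuts of the Young diagram and the other with vertical cuts (Lemma \ref{lem:cut}). Cutting into rows and columns shows which submodules survive under $F_r^r$. Cutting out a rectangle shows that all the others come from degree $r_c$.
\item In degree $r_c$ the kernel is spanned by vectors indexed by rectangular tableaux. Sorting the columns of a tableau gives one of Zhang's generators (Proposition \ref{prop:min}).
\item From degree $r-1$ to degree $r$ one adjoins a single edge, and this can be done by multiplication in the Brauer algebra (Lemma \ref{lem:edge}).
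\end{enumerate}

Section \ref{sec:single} is not needed for the main theorem. There we show that one particular $\tP^\bi_\bj$ suffices. This gives a formula for a single generator, whose existence is Coulembier's result. We know of earlier diagrammatic formulas only for $m\le1$ or $n=0$ \cite{LZ1,LZ2,Z}.

Several ingredients come from earlier work. The $\Sym_{2r}$-module structure of the kernel was studied by Hu \cite{H} in the symplectic case. The overall plan, the vectors called $p_\ft$ below, the statement of Theorem \ref{thm:dec} and the bending of strands in step (3) are from \cite{Z}. The first half of our proof of Theorem \ref{thm:dec} is the easy direction of the hook theorem of Berele--Regev \cite{BR} and Sergeev. Corollary \ref{cor:gen} is a multilinear counterpart of Abeasis's description \cite{A} of the $\mathrm{GL}(W)$-stable ideals of $S(S^2W)$, in the rectangular case. In the polynomial setting, Sergeev \cite{S} described relations among scalar products by rectangular tableaux, using a factorisation of Young symmetrisers related to Lemma \ref{lem:cut}. None of these results is assumed here.

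\section{The Brauer category and tensor representations of $\OSp(V)$}

\subsection{The functor $F$}
Let $B_k^l$ be the complex vector space with basis the Brauer diagrams having $k$ bottom and $l$ top vertices, that is, the perfect matchings of these vertices. The composite $D\circ D'$ is formed by placing $D$ above $D'$ and replacing each closed loop by the scalar $m-2n$. The tensor product is juxtaposition. We write $B_r=B_r(m-2n)=B_r^r$, with unit $I_r=I^{\ot r}$. The vertex set of its diagrams is
\[
X_r=\{1,\dots,r\}\sqcup\{\bar1,\dots,\bar r\},
\]
where the barred vertices are at the bottom. The diagram $e_{r-1}\in B_r$ has edges $\{r-1,r\}$, $\{\overline{r-1},\bar r\}$ and $\{i,\bar i\}$ for $i\le r-2$.

The tensor functor $F$ of \cite[Theorem 5.4]{LZ3} sends $D\in B_k^l$ to an even linear map $V^{\ot k}\to V^{\ot l}$. It sends the crossing to $v\ot v'\mapsto(-1)^{[v][v']}v'\ot v$, the cap to the form $(-,-)$, and the cup to the corresponding coevaluation. Its restriction to $B_k^l$ is denoted by $F_k^l$. Thus $\Sym_k$ acts on $V^{\ot k}$ by signed place permutations, and for a diagram $D\in B_{2r}^0$ and homogeneous vectors $z_a$ we have
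\begin{equation}\label{eq:eval}
F(D)(z_1\ot\dots\ot z_{2r})=\pm\prod_{\{a<b\}\in D}(z_a,z_b).
\end{equation}
The FFT \cite[Corollary 5.8]{LZ3} states that $F_r^r(B_r)=\End_{\OSp(V)}(V^{\ot r})$.

\subsection{Brauer diagrams as matchings}
For a finite set $X$, let $M(X)$ be the permutation module of $\Sym(X)$ with basis the perfect matchings of $X$. Union of matchings extends to a bilinear map $\sqcup:M(Y)\times M(Z)\to M(Y\sqcup Z)$. Put
\[
M_r=M(\{1,\dots,2r\})=B_{2r}^0,\qquad K_r=\Ker F_{2r}^0 .
\]
The action of $\sigma\in\Sym_{2r}$ on $M_r$ is $\sigma u=u\circ\sigma^{-1}$, so $K_r$ is a submodule.

If $|X|=2r$, a submodule $L\subseteq M_r$ determines a submodule $L(X)\subseteq M(X)$, which is independent of the numbering of $X$. As a vector space $B_r=M(X_r)$, and
\begin{equation}\label{eq:bend}
\Ker F_r^r=K_r(X_r).
\end{equation}
Indeed, bending the top vertices down is a bijection $B_r\to B_{2r}^0$ which only renames vertices. Both it and its inverse are given by tensoring and composing with fixed diagrams, so both preserve the kernel of $F$.

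For submodules $L\subseteq M_a$ and $N\subseteq M_b$, let $LN\subseteq M_{a+b}$ be the submodule generated by $L\ot N$. Thus $(LN)(X)$ is spanned by the elements $u\sqcup u'$ with $X=Y\sqcup Z$, $|Y|=2a$, $u\in L(Y)$ and $u'\in N(Z)$. This product is associative, and $M_aM_b=M_{a+b}$. Since $F$ is a tensor functor, $K_aM_b\subseteq K_{a+b}$.

\section{The kernel as a $\Sym_{2r}$-module}

\subsection{Facts on symmetric groups}\label{sec:facts}
A tableau $\ft$ is a bijective filling of a Young diagram by a finite set. With $R(\ft)$ and $C(\ft)$ its row and column groups and $\epsilon$ the sign character, define the idempotents
\[
x_\ft=\frac1{|R(\ft)|}\sum_{\sigma\in R(\ft)}\sigma,\qquad
y_\ft=\frac1{|C(\ft)|}\sum_{\sigma\in C(\ft)}\epsilon(\sigma)\sigma .
\]
We use the following classical results.
\begin{itemize}
\item[(S1)] The simple modules of $\Sym_k$ are the Specht modules $S^\lambda$, $\lambda\vdash k$. They are self-dual and pairwise non-isomorphic. If $\ft$ has shape $\lambda$, then $x_\ft y_\ft$ and $y_\ft x_\ft$ map every module into its $S^\lambda$-isotypic component \cite[Lecture 4]{FH}.
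\item[(S2)] (Pieri's rule.) The constituents of the module induced from the outer product of $S^\lambda$ with a trivial (resp.\ sign) module are obtained by adding boxes to $\lambda$, no two in the same column (resp.\ row) \cite[I, (5.16), (5.17) and \S7]{M}.
\item[(S3)] $M_r=\bigoplus_{\mu\vdash r}M^\mu$ with $M^\mu\cong S^{2\mu}$, where $2\mu=(2\mu_1,2\mu_2,\dots)$ \cite[VII, (2.4)]{M}.
\end{itemize}
Let $\langle-,-\rangle$ be the invariant bilinear form on $M(X)$ for which the matchings are orthonormal. By (S1), distinct $M^\mu$ are orthogonal.

\subsection{Cutting a Young diagram}
Let $\ft$ be a tableau of shape $2\mu$ with set of entries $X$. Let $D_\ft$ be the matching which joins the entries of the boxes $(i,2j-1)$ and $(i,2j)$ for all $(i,j)\in\mu$, and put
\[
p_\ft=y_\ft x_\ft D_\ft,\qquad q_\ft=x_\ft y_\ft D_\ft .
\]
Note that $\sigma p_\ft=p_{\sigma\ft}$ for $\sigma\in\Sym(X)$.

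\begin{lem}\label{lem:nonzero}
Each of $p_\ft$ and $q_\ft$ generates $M^\mu(X)$.
\end{lem}
\begin{proof}
By (S1) and (S3), both lie in this simple module, so it suffices to show that they are nonzero. We have
\[
\langle p_\ft,D_\ft\rangle=\langle q_\ft,D_\ft\rangle=\langle x_\ft D_\ft,\,y_\ft D_\ft\rangle .
\]
In a matching occurring in $x_\ft D_\ft$, every edge lies within a row. In a matching occurring in $y_\ft D_\ft$, every edge joins columns $2j-1$ and $2j$ for some $j$. Only $D_\ft$ has both properties. Its coefficient in $x_\ft D_\ft$ is positive. So is its coefficient in $y_\ft D_\ft$, because an element of $C(\ft)$ fixing $D_\ft$ permutes columns $2j-1$ and $2j$ in the same way for each $j$, and is therefore even.
\end{proof}

\begin{lem}\label{lem:cut}
If a horizontal or vertical line cuts the Young diagram $\mu$ into Young diagrams $\nu$ and $\rho$, then $M^\mu\subseteq M^\nu M^\rho$.
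\end{lem}
\begin{proof}
Cut a tableau $\ft$ of shape $2\mu$ correspondingly into tableaux $\ft'$ and $\ft''$ of shapes $2\nu$ and $2\rho$. Then $D_\ft=D_{\ft'}\sqcup D_{\ft''}$. For a horizontal cut, $x_\ft=x_{\ft'}x_{\ft''}$ and $y_\ft=y_\ft y_{\ft'}y_{\ft''}$, so
\[
p_\ft=y_\ft\,(p_{\ft'}\sqcup p_{\ft''}).
\]
For a vertical cut, $y_\ft=y_{\ft'}y_{\ft''}$ and $x_\ft=x_\ft x_{\ft'}x_{\ft''}$, so
\[
q_\ft=x_\ft\,(q_{\ft'}\sqcup q_{\ft''}).
\]
In either case $M^\nu M^\rho$ contains a generator of $M^\mu$, by Lemma \ref{lem:nonzero}.
\end{proof}

\subsection{Decomposition of the kernel}
Let $\mu_c=((n+1)^{m+1})\vdash r_c$. A partition $\mu$ fails to contain $\mu_c$ exactly when $\mu_{m+1}\le n$.

\begin{thm}\label{thm:dec}
$K_r=\bigoplus_{\mu\vdash r,\ \mu\supseteq\mu_c}M^\mu$. In particular, $K_r=0$ if and only if $r<r_c$, and $K_{r_c}=M^{\mu_c}$.
\end{thm}
\begin{proof}
Consider the $\Sym_{2r}$-homomorphism
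\[
G:V^{\ot2r}\longrightarrow M_r,\qquad G(\xi)=\sum_D F(D)(\xi)\,D,
\]
where $D$ runs over all matchings. Since $\langle u,G(\xi)\rangle=F(u)(\xi)$, we have $K_r=(\Img G)^\perp$. So we must show that $M^\mu\subseteq\Img G$ if and only if $\mu_{m+1}\le n$. Choose an orthonormal basis $v_1,\dots,v_m$ of $V_{\bar0}$ and a symplectic basis $f_1,g_1,\dots,f_n,g_n$ of $V_{\bar1}$, with $(f_j,g_j)=1$.

A tensor product of basis vectors is symmetric in the positions holding a given even vector, and alternating in those holding a given odd vector. Hence it generates a quotient of a module induced from $m$ trivial and $2n$ sign modules. By (S2), the trivial modules produce at most $m$ rows, and each sign module then adds at most one box to row $m+1$. So every $S^\lambda$ in $V^{\ot 2r}$ has $\lambda_{m+1}\le2n$, and $M^\mu\subseteq\Img G$ implies $\mu_{m+1}\le n$.

Conversely, suppose that $\mu_{m+1}\le n$. Let $c_1,\dots,c_n\ge0$ be the column lengths of $(\mu_{m+1},\mu_{m+2},\dots)$, and put
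\[
\xi=v_1^{\ot2\mu_1}\ot\dots\ot v_m^{\ot2\mu_m}\ot(f_1\ot g_1)^{\ot c_1}\ot\dots\ot(f_n\ot g_n)^{\ot c_n}.
\]
This is a product of $m+n$ blocks, and vectors in different blocks are orthogonal. By \eqref{eq:eval}, only matchings with no edge between different blocks contribute to $G(\xi)$. So $G(\xi)$ is the tensor product of the images of the blocks under $G$. Each of these images is nonzero, since the matching $\{1,2\},\{3,4\},\dots$ has coefficient $1$ in it.

The vector $G(v_i^{\ot2k})$ is invariant, so it lies in $M^{(k)}$. The vector $G((f_j\ot g_j)^{\ot k})$ is fixed by $y_\ft$, where $\ft$ has rows $(1,2),\dots,(2k-1,2k)$. This $y_\ft$ kills any matching with an edge inside a column, and sends any other matching to $\pm y_\ft D_\ft=\pm p_\ft$. So $G((f_j\ot g_j)^{\ot k})$ lies in $M^{(1^k)}$. As these modules are simple, $G(\xi)$ generates
\[
M^{(\mu_1)}\cdots M^{(\mu_m)}\,M^{(1^{c_1})}\cdots M^{(1^{c_n})}.
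\]
This product contains $M^\mu$ by Lemma \ref{lem:cut}: cut off the first $m$ rows of $\mu$ one at a time, and then the remaining columns one at a time.
\end{proof}

\begin{coro}\label{cor:gen}
$K_r=K_{r_c}M_{r-r_c}$ for $r\ge r_c$. Hence $K_r=K_{r-1}M_1$ for $r>r_c$.
\end{coro}
\begin{proof}
Let $\mu\vdash r$ contain $\mu_c$. Cut it below row $m+1$, and then cut the upper piece after column $n+1$. Lemma \ref{lem:cut} gives $M^\mu\subseteq M^{\mu_c}M_{r-r_c}$. Thus $K_r\subseteq K_{r_c}M_{r-r_c}\subseteq K_r$.
\end{proof}

\section{Generators in degree $r_c$}\label{sec:min}

\subsection{The elements $\tP^\bi_\bj$}
We recall the generators from \cite[\S4]{Z}. Let $A(m+1)=\sum_{\sigma\in\Sym_{m+1}}\epsilon(\sigma)\sigma$, and let $B(n+1)$ be the sum of all diagrams in $B_{n+1}$. Write $[i,j]=(m+1)(j-1)+i$ for $1\le i\le m+1$ and $1\le j\le n+1$. Let $w\in B_{r_c}$ be the permutation diagram joining $[i,j]$ to $\overline{(n+1)(i-1)+j}$. Then
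\[
\tP=A(m+1)^{\ot(n+1)}\,w\,B(n+1)^{\ot(m+1)}\,w^{-1}A(m+1)^{\ot(n+1)}\in B_{r_c}.
\]

Let $a,b\in\{0,\dots,m+1\}^{n+1}$. The \emph{standard sequence} $\bi$ of type $a$ consists of the top vertices $[i,j]$ with $i\le a_j$. The standard sequence $\bj$ of type $b$ consists of the bottom vertices $\overline{[i,j]}$ with $i\le b_j$. When they have equal length, $\tP^\bi_\bj\in B_{r_c}$ is obtained from $\tP$ by bending the vertices in $\bi$ round to the right end of the bottom row, and those in $\bj$ round to the right end of the top row. Finally, $\CI_{r_c}$ is the set of pairs $\{\bi,\bj\}$ of standard sequences whose types satisfy
\begin{equation}\label{eq:I}
a_1\le\dots\le a_{n+1},\quad b_1\le\dots\le b_{n+1},\quad \sum_j a_j=\sum_j b_j,\quad a_{n+1}+b_{n+1}\le m+1 .
\end{equation}

\subsection{Sorting the columns}
From now on, all tableaux have the rectangular shape $2\mu_c$ and set of entries $X_{r_c}$. By \eqref{eq:bend}, Lemma \ref{lem:nonzero} and Theorem \ref{thm:dec}, the vectors $p_\ft$ span $\Ker F_{r_c}^{r_c}$. Let $\kappa_s$ be the number of top vertices in column $s$ of $\ft$. We call the multiset $\{\kappa_1,\dots,\kappa_{2n+2}\}$ the \emph{profile} of $\ft$. Its sum is $r_c$.

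\begin{lem}\label{lem:profile}
\begin{enumerate}
\item The $2$-sided ideal of $B_{r_c}$ generated by $p_\ft$ depends only on the profile of $\ft$.
\item $\tP^\bi_\bj$ is a nonzero multiple of some $p_\ft$, where the profile of $\ft$ consists of the numbers $m+1-a_j$ and $b_j$ for $1\le j\le n+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Rearranging the entries within columns changes $p_\ft$ by at most a sign. A permutation of whole columns lies in $R(\ft)$ and commutes with $y_\ft$, so it fixes $p_\ft$. If $\fs$ and $\ft$ have the same profile, we may therefore assume that their top vertices occupy the same boxes. Then $p_\fs=hp_\ft$, where $h$ permutes the top vertices and the bottom vertices separately. Such an $h$ acts on $B_{r_c}$ as left and right multiplication by permutation diagrams.

(2) Let $\fs$ have $[i,j]$ in box $(i,2j-1)$ and $\overline{[i,j]}$ in box $(i,2j)$. Then $wB(n+1)^{\ot(m+1)}w^{-1}$ is the sum of all matchings whose edges lie within rows of $\fs$, which is a positive multiple of $x_\fs D_\fs$. The two outer factors of $\tP$ antisymmetrise the columns of $\fs$. So $\tP$ is a positive multiple of $p_\fs$. Bending renames the vertices by a permutation $\sigma$ of $X_{r_c}$, under which exactly the vertices in $\bi$ and $\bj$ change between top and bottom. Take $\ft=\sigma\fs$.
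\end{proof}

\begin{prop}\label{prop:min}
The elements $\tP^\bi_\bj$ with $\{\bi,\bj\}\in\CI_{r_c}$ generate the $2$-sided ideal $\Ker F_{r_c}^{r_c}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:profile} they lie in the kernel, and it suffices to show that they realise every profile. Order a given profile as $\kappa_1\le\dots\le\kappa_{2n+2}$, and put
\[
b_j=\kappa_j,\qquad a_j=m+1-\kappa_{2n+3-j}\qquad(1\le j\le n+1).
\]
Both sequences are weakly increasing. Their sums agree because $\sum_s\kappa_s=r_c$, and $a_{n+1}+b_{n+1}\le m+1$ because $\kappa_{n+1}\le\kappa_{n+2}$. So \eqref{eq:I} holds.
\end{proof}

\section{SFT in arbitrary degree}

\begin{lem}\label{lem:edge}
For $r>r_c$, the $2$-sided ideal $\Ker F_r^r$ is generated by $\Ker F_{r-1}^{r-1}\ot I$.
\end{lem}
\begin{proof}
It contains $\Ker F_{r-1}^{r-1}\ot I$ since $F$ is a tensor functor. By \eqref{eq:bend} and Corollary \ref{cor:gen}, it is spanned by elements $z=u\sqcup\gamma$, where $\gamma\subset X_r$ is a single edge and $u\in K_{r-1}(X_r\setminus\gamma)$. After multiplying $z$ on both sides by permutation diagrams, we are in one of three cases.
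\begin{itemize}
\item If $\gamma=\{r,\bar r\}$, then $z=u'\ot I$ with $u'=u$.
\item If $\gamma=\{r-1,r\}$, then $z=e_{r-1}(u'\ot I)$, where $u'$ is $u$ with the vertex $\bar r$ renamed $r-1$.
\item If $\gamma=\{\overline{r-1},\bar r\}$, then $z=(u'\ot I)e_{r-1}$, where $u'$ is $u$ with the vertex $r$ renamed $\overline{r-1}$.
\end{itemize}
In the second case, the bottom arc of $e_{r-1}$ and the strand $I$ carry the vertex $r-1$ of $u'$ to $\bar r$, the top arc of $e_{r-1}$ is $\gamma$, and no loop is formed. The third case is its mirror image. In all cases $u'\in K_{r-1}(X_{r-1})=\Ker F_{r-1}^{r-1}$.
\end{proof}

We can now prove Zhang's theorem.

\begin{thm}[{\cite[Theorem 5.12]{Z}}]\label{thm:main}
Let $V$ have superdimension $(m|2n)$, and put $r_c=(m+1)(n+1)$. The homomorphism $F_r^r:B_r(m-2n)\to\End_{\OSp(V)}(V^{\ot r})$ is an isomorphism if and only if $r<r_c$. For $r\ge r_c$, its kernel is the $2$-sided ideal generated by
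\[
\bigl\{\,\tP^\bi_\bj\ot I_{r-r_c}\ \bigm|\ \{\bi,\bj\}\in\CI_{r_c}\bigr\}.
\]
\end{thm}
\begin{proof}
The map is onto by the FFT. By \eqref{eq:bend} and Theorem \ref{thm:dec}, it is injective exactly when $r<r_c$. The last assertion follows by induction on $r$ from Proposition \ref{prop:min} and Lemma \ref{lem:edge}.
\end{proof}

\section{A single generator for $\Ker F_r^r$}\label{sec:single}

Let $k=\lfloor(m+1)/2\rfloor$, and let $E=\tP^\bi_\bj$, where $\bi$ and $\bj$ are the standard sequences of type $(k,\dots,k)$. In other words, we bend $k$ legs of every antisymmetriser in $\tP$. This pair $\{\bi,\bj\}$ belongs to $\CI_{r_c}$.

\begin{thm}\label{thm:single}
For all $m$, $n$ and $r\ge r_c$, the $2$-sided ideal $\Ker F_r^r$ is generated by $E\ot I_{r-r_c}$.
\end{thm}
\begin{proof}
Write $\alpha_Z$ for the antisymmetrising idempotent of $\Sym(Z)$. If a vector $u$ is alternating in a set $Y$ and $d\notin Y$, then decomposition into cosets gives
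\begin{equation}\label{eq:alt}
u-\sum_{c\in Y}(c\,d)\,u=(|Y|+1)\,\alpha_{Y\cup\{d\}}\,u .
\end{equation}

Let $J$ be the $2$-sided ideal of $B_{r_c}$ generated by $E$. By Lemma \ref{lem:edge}, it suffices to show that every $p_\ft$ lies in $J$. We use induction on $\sum_s\kappa_s^2$. If any two of the $\kappa_s$ differ by at most $1$, the profile consists of $n+1$ copies of $k$ and $n+1$ copies of $m+1-k$. Then $p_\ft\in J$ by Lemma \ref{lem:profile}.

Otherwise choose columns $s,s'$ with $\kappa_s\ge\kappa_{s'}+2$. Let $P$ and $Q$ be their respective sets of bottom vertices, so that $|P|<|Q|$. Apply \eqref{eq:alt} to $p_\ft$, with $Y$ the whole of column $s$ and $d\in Q$. The right side vanishes: $2\mu_c$ has only $m+1$ rows, so by (S2) no nonzero vector of $S^{2\mu_c}$ is alternating in $m+2$ letters. If $c\in Y$ is a top vertex, then passing to $(c\,d)\ft$ replaces $\kappa_s,\kappa_{s'}$ by $\kappa_s-1,\kappa_{s'}+1$, so $(c\,d)p_\ft\in J$ by induction. Permutations of the bottom vertices act on $B_{r_c}/J$, and the image $u$ of $p_\ft$ in this quotient therefore satisfies
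\[
u=\sum_{c\in P}(c\,d)\,u\qquad\text{for every }d\in Q .
\]

Choose a positive definite Hermitian product $(-\mid-)$ on $B_{r_c}/J$ invariant under these permutations. For $c\in P$, the operator $\alpha_{Q\cup\{c\}}$ is an orthogonal projection, and $u$ is alternating in $Q$. So \eqref{eq:alt} gives $\sum_{d\in Q}((c\,d)u\mid u)\le(u\mid u)$. Hence
\[
|Q|\,(u\mid u)=\sum_{c\in P}\sum_{d\in Q}((c\,d)u\mid u)\le|P|\,(u\mid u).
\]
Since $|P|<|Q|$, we get $u=0$, that is, $p_\ft\in J$.
\end{proof}

\begin{rmk}
Up to a nonzero scalar, $E$ is the generator of \cite[Theorem 4.3]{LZ1} when $n=0$, that of \cite[Theorem 5.9]{LZ2} when $m=0$, and that of \cite[Theorem 6.2]{Z} when $m=1$.
\end{rmk}

\end{document}
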